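\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}

\title{\textsc{Optimal Anti-Folk Theorems for Repeated Games with Imperfect Monitoring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pai, Roth and Ullman showed that when the signals of a repeated game are $(\epsilon,\gamma)$-differentially private, every perfect public equilibrium prescribes $\frac{\delta}{1-\delta}(\epsilon+\gamma)$-approximate Nash equilibria of the stage game. We find the optimal form of this theorem. With $n$ players and $\epsilon\le1$, the discounted average error is at most $\frac{\delta}{1-\delta}(\epsilon\sqrt{1-\delta^n}+\gamma)$. This bound, truncated at $1$, is tight up to an absolute constant for all values of the parameters. We also characterize a single player's worst-case average regret exactly, both for public equilibria and for all Nash equilibria under private monitoring, and give a closed formula that is exact to first order.

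When strategies are private, public signals correlate play, and the extension of the theorem that was claimed for this case is false. We prove that the worst-case distance from mixtures of stage-game Nash equilibria is then of order $\delta\min\{1,\ n\gamma/(1-\delta)+\epsilon\sqrt{n/(1-\delta)}\}$.
\end{abstract}

\section{Introduction}

A player in a repeated game forgoes a short-run gain only if the future matters and a deviation would be noticed. Folk theorems fix the monitoring and let patience grow, and find that almost any individually rational outcome can be sustained \cite{FLM}. Anti-folk theorems let the monitoring deteriorate, and find that repetition adds almost nothing to the stage game. Pai, Roth and Ullman \cite{PRU}, henceforth PRU, made the second statement quantitative. Suppose that the discount factor is $\delta$ and the signals are $(\epsilon,\gamma)$-differentially private, so that no single action affects them much. Then a perfect public equilibrium prescribes, after every history, an $\eta$-approximate Nash equilibrium of the stage game with $\eta=\frac{\delta}{1-\delta}(\epsilon+\gamma)$.

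Little can be gained if the bound must hold after every history (Remark \ref{rem:history}). Payoffs, however, depend only on the discounted average of play, and here more is true. A theorem of Sugaya and Wolitzky \cite{SW} implies that when $\gamma=0$, each player's average regret is $O(\epsilon/\sqrt{1-\delta})$. This makes average play an approximate \emph{correlated} equilibrium. It leaves open the best bound on regret. It also leaves open when play is close to \emph{Nash} equilibrium, which is what PRU conclude under public monitoring.

In this paper we answer both questions.
\begin{enumerate}
\item In public equilibria, the worst-case distance of play from mixtures of stage-game Nash equilibria has order $\min\{1,\eta_n\}$, where
\[
\eta_n=\frac{\delta}{1-\delta}\left(\epsilon\sqrt{1-\delta^n}+\gamma\right)
\]
(Theorem \ref{thm:ppe}). Thus the bound of PRU has the right order when $n(1-\delta)\ge1$. With fewer players, its $\epsilon$ term can be multiplied by $\sqrt{n(1-\delta)}$.
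\item One player's worst-case average regret is given exactly by a scalar Bellman equation for public equilibria (Theorem \ref{thm:exact}), and by a linear program for all Nash equilibria (Theorem \ref{thm:private}). Both values lie between $\bar\eta-2\bar\eta^2$ and $\bar\eta$, where $\bar\eta$ is the elementary function of $\epsilon,\gamma,\delta$ in \eqref{eq:constants}.
\item With public signals and private strategies, the worst-case distance from Nash play can be far larger than in public equilibria, and we determine its order (Theorem \ref{thm:strategies}). This replaces the second theorem of PRU, to which we give a counterexample.
\end{enumerate}

Another way to read these results is as a list of thresholds. Let all parameters vary, with $\delta\geq1/2$. Each conclusion below holds uniformly over games \emph{if and only if} the quantity beside it tends to zero.
\begin{center}
\renewcommand{\arraystretch}{1.3}
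\begin{tabular}{ll}
\hline
Each player's average regret vanishes, under any monitoring & $(\gamma+\epsilon^2)/(1-\delta)$\\
Public equilibria collapse to stage Nash play & $(\gamma+\min\{\epsilon,n\epsilon^2\})/(1-\delta)$\\
All equilibria with public signals collapse to stage Nash play & $n(\gamma+\epsilon^2)/(1-\delta)$\\
\hline
\end{tabular}
\end{center}

\subsection{Related Work}

Limit theorems saying that noise makes small players myopic are due to Green \cite{Green}, Sabourian \cite{Sab}, Fudenberg, Levine and Pesendorfer \cite{FLP}, and Al-Najjar and Smorodinsky \cite{AS}. PRU gave rates in terms of differential privacy \cite{DMNS}. All our references to PRU are to the 2014 arXiv version. Awaya and Krishna \cite{AK} bound Nash equilibrium payoffs under private monitoring by approximate coarse correlated equilibria, using total variation. Our bound $\bar\eta$, like theirs, comes from a permanent deviation.

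The closest work is that of Sugaya and Wolitzky \cite{SW}. They bound a deviation gain by the square root of the product of $\delta/(1-\delta)$, a $\chi^2$-divergence and the variance of on-path payoffs. A folk theorem shows that their tradeoff between patience and precision is the right one. The $\epsilon^2$ threshold in the first row of our table is therefore theirs, and Lemma \ref{lem:regret}(b) adapts their variance decomposition. When $\gamma=0$, the worst case of their bound is $\sinh(\epsilon/2)\sqrt{\delta/(1-\delta)}$, which is at least $\sqrt2\,\bar\eta$. When $\gamma>0$, their divergence can be infinite. Their bound adapts to the particular equilibrium, so ours does not imply it. They also study large populations through the per-capita capacity of the monitoring channel \cite{SWmany}, with a conclusion of approximately myopic play.

We use the extremal four-outcome signal of Kairouz, Oh and Viswanath \cite{KOV}. The proof of Theorem \ref{thm:exact} combines the recursive method of Abreu, Pearce and Stacchetti \cite{APS} with a Lagrangian state variable, in the spirit of Marcet and Marimon \cite{MM}. That signals can serve as a correlating device goes back to Lehrer \cite{Lehrer}. Lemma \ref{lem:indep} is related to information bounds for private mechanisms with independent inputs \cite{MMPRTV,RRST}. The bound of \cite{RRST} has an error term $n\sqrt{\gamma/\epsilon}$, whereas we need a total variation bound that is linear in $\gamma$.

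\section{Preliminaries}

\paragraph{Stage Game}
There are $n\ge2$ players. Player $i$ has a finite action set $A_i$ and a payoff function $u_i:\prod_jA_j\to[0,1]$. The discount factor is $\delta\in(0,1)$, and period $t=0,1,\dots$ has weight $w_t=(1-\delta)\delta^t$. We identify a mixed profile $\alpha$ with a product distribution and put
\[
\gap(\alpha)=\max_i\max_{b\in A_i}\big[u_i(b,\alpha_{-i})-u_i(\alpha)\big].
\]
So $\alpha$ is an $\eta$-approximate Nash equilibrium exactly when $\gap(\alpha)\le\eta$. We write $\|\mu-\mu'\|=\sup_E|\mu(E)-\mu'(E)|$ for total variation distance.

\paragraph{Monitoring}
After the profile $a$ is played, a vector $s=(s_1,\dots,s_n)$ is drawn from a distribution $P_a$ on a countable set, and player $i$ sees $s_i$. Monitoring is \emph{public} if all coordinates agree. PRU also require that payoffs be \emph{observable}: $u_i(a)=\E_{s\sim P_a}U_i(a_i,s_i)$ for some real-valued $U_i$. Our upper bounds do not need this, and all our lower-bound constructions satisfy it.

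\begin{definition}
Let $\epsilon\ge0$ and $0\le\gamma<1$, not both zero. Monitoring is $(\epsilon,\gamma)$-\emph{differentially private} (DP) if $P_a(E)\le e^\epsilon P_{a'}(E)+\gamma$ for every event $E$ and all profiles $a,a'$ that differ in one coordinate.
\end{definition}

Throughout, we write $\rho=\tanh(\epsilon/2)$, $\chi=2\sinh(\epsilon/2)$, $d=\delta(1-\gamma)$, and
\begin{equation}\label{eq:constants}
\kappa=\frac{\delta\gamma}{1-\delta},\qquad
\beta=\frac{d\rho}{\sqrt{1-d^2(1-\rho^2)}},\qquad
\bar\eta=\frac{\kappa+\beta}{1+\kappa}.
\end{equation}
On the ordered set $Y=\{\top,+,-,\bot\}$, define two distributions:
\[
\pi=\Big(\gamma,\ (1-\gamma)\tfrac{1+\rho}2,\ (1-\gamma)\tfrac{1-\rho}2,\ 0\Big),\qquad
\pi'=\Big(0,\ (1-\gamma)\tfrac{1-\rho}2,\ (1-\gamma)\tfrac{1+\rho}2,\ \gamma\Big).
\]
They satisfy the DP inequalities in both directions, and they are the most informative pair that does.

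\begin{lemma}[\cite{KOV}; see \cite{MV} for a direct proof]\label{lem:kov}
Suppose that $\mu(E)\le e^\epsilon\mu'(E)+\gamma$ and $\mu'(E)\le e^\epsilon\mu(E)+\gamma$ for all $E$. Then there are distributions $(K_y)_{y\in Y}$ with $\mu=\sum_y\pi(y)K_y$ and $\mu'=\sum_y\pi'(y)K_y$.
\end{lemma}

To make payoffs observable in our constructions we use \emph{faint reports}. A $\zeta$-faint report of an element $x$ of a finite set equals $x$ with probability $\zeta>0$, and is otherwise uniform. Every function of $x$ has an unbiased estimator based on the report. For small $\zeta$, the report is DP with any prescribed parameters that are not both zero.

\paragraph{Histories and Strategies}
The private history $h_i^t$ lists player $i$'s actions and signals before period $t$, and $\bh^t$ is the profile of private histories. Strategies map private histories to mixed actions. Under public monitoring, $h^t$ lists the past signals, and a strategy is \emph{public} if it depends only on $h^t$.

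\paragraph{Solution Concepts}
A \emph{public equilibrium} is a Nash equilibrium of the repeated game in public strategies. It is a \emph{perfect public equilibrium} (PPE) if it remains one after every public history. We measure the failure of myopic play in two ways.

\begin{definition}
Given a profile $\sigma$, let $a^t$ be the profile played in period $t$. Player $i$'s \emph{regret} is
\[
r_i^t=\max_{b\in A_i}\E\big[u_i(b,a_{-i}^t)-u_i(a^t)\mid h_i^t,a_i^t\big].
\]
Put $R_i(\sigma)=\sum_tw_t\E r_i^t$ and $R_{\max}(\sigma)=\sum_tw_t\E\max_ir_i^t$. The \emph{average play} is $\mu^\sigma=\sum_tw_t\Law(a^t)$. Its \emph{distance from Nash play} is
\[
\dist(\sigma)=\inf_\nu\Big\{\Big\|\mu^\sigma-\int\alpha\,d\nu(\alpha)\Big\|+\int\gap(\alpha)\,d\nu(\alpha)\Big\},
\]
where $\nu$ ranges over distributions on mixed profiles.
\end{definition}

Under $\mu^\sigma$, no rule for replacing one's recommended action gains player $i$ more than $R_i(\sigma)$. In this sense $\mu^\sigma$ is a $\max_iR_i(\sigma)$-approximate correlated equilibrium. The distance is zero exactly when $\mu^\sigma$ is a mixture of stage-game Nash equilibria.

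\section{Signal Privacy Yields Sharp Bounds on Equilibrium Play}

We begin with two lemmas. The first expresses a budget constraint. To support regret, continuation values must move with the signal, and bounded values cannot move much in every period.

\begin{lemma}\label{lem:regret}
Every Nash equilibrium under $(\epsilon,\gamma)$-DP monitoring, public or private, satisfies:
\begin{enumerate}
\item[(a)] $r_i^t\le\frac{\delta}{1-\delta}(\gamma+(1-\gamma)\rho)$ almost surely;
\item[(b)] $\sum_tw_t\E(r_i^t-\kappa)_+^2\le\frac{\chi^2}{4}\cdot\frac{\delta}{1-\delta}$;
\item[(c)] $R_{\max}(\sigma)\le\eta_n$, if $\epsilon\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W^t\in[0,1]$ be player $i$'s normalized continuation value given $\bh^t$, and let $v_t=\Var(W^{t+1}\mid\bh^t,a^t)$. Fix a pair $(h_i^t,a_i^t)$ of positive probability, and an action $b$ attaining $r_i^t$ there. The player can play $b$ at this pair and continue as though he had played $a_i^t$.

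Given $(\bh^t,a^t)$, apply Lemma \ref{lem:kov} to $P_{a^t}$ and $P_{(b,a^t_{-i})}$. Let $W_y$ be the mean of $W^{t+1}$ when the signal is drawn from $K_y$. The deviation is unprofitable, so
\[
r_i^t\le\frac{\delta}{1-\delta}\,\E\big[\gamma(W_\top-W_\bot)+(1-\gamma)\rho(W_+-W_-)\mid h_i^t,a_i^t\big].
\]
This gives (a). Next,
\[
v_t\ge\Var_\pi(W_y)\ge(1-\gamma)\tfrac{1-\rho^2}{4}(W_+-W_-)^2,
\]
and $\chi=2\rho/\sqrt{1-\rho^2}$. Hence
\begin{equation}\label{eq:rv}
(r_i^t-\kappa)_+^2\le\Big(\frac{\delta\chi}{1-\delta}\Big)^2\E[v_t\mid h_i^t,a_i^t].
\end{equation}
Let $\phi(x)=x(1-x)$ and $\bar W^t=\E[W^{t+1}\mid\bh^t,a^t]$. We have $W^t=\E[(1-\delta)u_i(a^t)+\delta\bar W^t\mid\bh^t]$. Since $\phi$ is concave and nonnegative on $[0,1]$,
\[
\E\phi(W^t)\ge\delta\,\E\phi(\bar W^t)=\delta\,\E\phi(W^{t+1})+\delta\,\E v_t.
\]
Thus $\sum_t\delta^{t+1}\E v_t\le1/4$, and (b) follows from \eqref{eq:rv}.

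If $\delta^n\le3/4$, then (c) follows from (a), because $\rho\le\epsilon/2\le\epsilon\sqrt{1-\delta^n}$. Otherwise, the inequality $1-\delta^n\ge n(1-\delta)\delta^{n-1}$ gives $n(1-\delta)/\delta\le\frac43(1-\delta^n)$. Bounding a maximum by a Euclidean norm and using (b),
\[
R_{\max}\le\kappa+\frac\chi2\sqrt{\frac{n\delta}{1-\delta}}\le\kappa+\frac{\delta}{1-\delta}\cdot\frac{\chi}{\sqrt3}\sqrt{1-\delta^n}.
\]
Finally, $\chi\le1.05\,\epsilon$ for $\epsilon\le1$.
\end{proof}

The second lemma describes a reward scheme that uses this budget well. In each period an agent either \emph{works}, producing an output $y\sim\pi$, or \emph{shirks}, producing $y\sim\pi'$. His score $k_t$ starts at $0$. The outputs $+$ and $-$ add and subtract one, and the first $\top$ or $\bot$ freezes the score at that symbol. Write $k\oplus y$ for the updated score. He is paid $f(k)=1$ if $k$ is positive or $\top$, and $f(k)=0$ otherwise. Let $W(k)$ be his normalized discounted pay from score $k$ if he always shirks. The value of working once is
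\[
g(k)=\frac{\delta}{1-\delta}\sum_y(\pi(y)-\pi'(y))\,W(k\oplus y).
\]

\begin{lemma}\label{lem:majority}
\begin{enumerate}
\item[(a)] $\sum_tw_t\|\pi^{\otimes t}-\pi'^{\otimes t}\|=\bar\eta$.
\item[(b)] $0\le g\le\kappa+2\beta$.
\item[(c)] Under any policy and from any initial score,
\[
\E\sum_tw_tf(k_t)=W(k_0)+\E\sum_tw_t\one\{\text{work at }t\}\,g(k_t).
\]
If $k_0=0$ and the agent always works, then $\E\sum_tw_tg(k_t)=\bar\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_t$ be a $\pm1$ random walk from $0$ whose steps have mean $r\in(-1,1)$. The binomial series gives
\[
\Gamma:=\sum_td^t\Pr(S_t=0)=(1-d^2(1-r^2))^{-1/2}.
\]
Since $(1-r)\Pr(S_t=1)=(1+r)\Pr(S_t=-1)$, we have $\E\sgn S_{t+1}-\E\sgn S_t=r\Pr(S_t=0)$. Summation by parts yields, for any $d\in(0,1)$,
\begin{equation}\label{eq:walk}
\sum_t(1-d)d^t\,\E\sgn S_t=\frac{dr}{\sqrt{1-d^2(1-r^2)}}.
\end{equation}
With $r=\rho$ we have $1-\|\pi^{\otimes t}-\pi'^{\otimes t}\|=(1-\gamma)^t(1-\E\sgn S_t)$. The $w_t$-weighted sum of this is $\frac{1-\delta}{1-d}(1-\beta)=\frac{1-\beta}{1+\kappa}$, which proves (a).

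For (b), note that $g=0$ at frozen scores, $W(\top)=1$ and $W(\bot)=0$. For an integer $k$, take $r=-\rho$. Then
\[
0\le W(k+1)-W(k-1)=(1-\delta)\sum_td^t\Pr(k+S_t\in\{0,1\})\le2(1-\delta)\Gamma,
\]
because the discounted number of visits to any site is at most that to the origin. Hence $0\le g(k)\le\kappa+2d\rho\Gamma=\kappa+2\beta$.

For (c), the recursion defining $W$ gives
\[
(1-\delta)f(k_t)=W(k_t)-\delta\,\E_t W(k_{t+1})+(1-\delta)\one\{\text{work at }t\}\,g(k_t),
\]
where $\E_t$ conditions on the past and the current action. Multiply by $\delta^t$, take expectations and sum. The last claim follows from (a), since $\{f(k_t)=1\}$ is a likelihood-ratio event for $\pi^{\otimes t}$ against $\pi'^{\otimes t}$ and so attains their distance.
\end{proof}

\subsection{Public Monitoring}

\subsubsection{Perfect Public Equilibria}

Play fails to be Nash as soon as \emph{one} player is far from a best response. The players can therefore take turns, each spending his budget only in his own periods. This is why the number of players enters the optimal bound.

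\begin{theorem}\label{thm:ppe}
Let $\epsilon\le1$. Every public equilibrium $\sigma$ of an $n$-player game with $(\epsilon,\gamma)$-DP public signals satisfies
\[
\dist(\sigma)\le\sum_tw_t\,\E\gap(\sigma(h^t))\le\eta_n=\frac{\delta}{1-\delta}\left(\epsilon\sqrt{1-\delta^n}+\gamma\right).
\]
There is an absolute constant $c_0>0$ such that, for all $n,\epsilon\le1,\gamma,\delta$, some such game has a PPE with $\dist(\sigma)\ge c_0\min\{1,\eta_n\}$.
\end{theorem}

\begin{proof}
We have $\gap(\sigma(h^t))\le\E[\max_ir_i^t\mid h^t]$, so the upper bound follows from Lemma \ref{lem:regret}(c).

\emph{Parameters.} For the lower bound, let $m=n-1$. If the $\epsilon$ term of $\eta_n$ is the larger one, replace $\gamma$ by $0$. Otherwise replace $\epsilon$ by $0$ and $\gamma$ by $\min\{\gamma,(1-\delta)/\delta\}$. This only strengthens the privacy requirement, and it reduces $\min\{1,\eta_n\}$ by at most half. Let $\hat\kappa,\hat\beta,\hat\eta,\hat g$ be the quantities $\kappa,\beta,\bar\eta,g$ computed with discount factor $\delta^m$. Put
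\[
\Lambda=\frac{\delta}{1-\delta}\cdot\frac{1-\delta^m}{\delta^m},\qquad B=\Lambda\hat\eta,\qquad c=\min\{B/2,1\}.
\]
Either $\hat\kappa=0$, or $\hat\beta=0$ and $\hat\kappa\le1$. In both cases Lemma \ref{lem:majority}(b) gives $\Lambda\hat g\le2B$.

We claim that $B$ is at least an absolute constant times $\min\{1,\eta_n\}$. If $\epsilon=0$, then $B=\kappa/(1+\hat\kappa)\ge\kappa/2$. If $\gamma=0$, then
\[
B=\frac{\delta\rho(1-\delta^m)}{(1-\delta)\sqrt{1-\delta^{2m}(1-\rho^2)}}\ge\frac{\delta\rho(1-\delta^m)}{(1-\delta)\sqrt{3\max\{1-\delta^m,\rho^2\}}}.
\]
When $\rho^2\le1-\delta^m$, use $\rho\ge\epsilon/3$ and $1-\delta^m\ge(1-\delta^n)/2$. When $\rho^2>1-\delta^m$, we have $\delta\ge3/4$ because $\rho\le1/2$, and $B\ge\delta/\sqrt3$. This proves the claim.

\emph{The game.} There are agents $0,\dots,m-1$, who work or shirk, and a principal whose payoff is zero. The principal designates an agent and chooses $x\in\{0,1\}^m$. Agent $i$ receives
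\[
\frac{x_i+c\,\one\{i\text{ shirks}\}}{1+c}.
\]
The public signal consists of independent outputs $y_i$, one for each agent, and a faint report of the principal's action. Each player affects only one independent component, so the signal is DP.

\emph{The equilibrium.} In period $t$ the principal designates agent $t\bmod m$. She keeps a score $k_i$ for each agent, updates it only with outputs from periods in which he is designated, and sets $x_i=f(k_i)$. Each agent then faces a discounted Markov decision problem in the public state $(t\bmod m,k_i)$. Let him follow an optimal stationary policy. Since the principal is indifferent, this is a PPE.

Agent $i$ shirks when he is not designated. His score after $\ell\ge1$ updates determines his pay for $m$ periods, whose total weight is $\Lambda w_{i+m\ell}$. Also $f(0)=0$. By Lemma \ref{lem:majority}(c) with discount factor $\delta^m$, he therefore maximizes
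\[
\E\sum_{t\equiv i\ (\mathrm{mod}\ m)}w_t\,\one\{\text{work at }t\}\,(\Lambda\hat g(k_i)-c).
\]
Working whenever designated yields $(B-c)\sum_{t\equiv i}w_t$. Let $q_i$ be the expected weighted share of his designated periods in which he works. Then $(2B-c)q_i\ge B-c$, so $q_i\ge1/3$. Hence the event $\mathcal W$ that the designated agent works has $\mu^\sigma(\mathcal W)\ge1/3$.

Under a mixed profile $\alpha$, each agent works with probability at most $\frac{1+c}{c}\gap(\alpha)$, independently of the principal's choice. So $\alpha(\mathcal W)\le\frac2c\gap(\alpha)$. It follows that $1/3\le\frac2c\dist(\sigma)$, that is, $\dist(\sigma)\ge c/6$.
\end{proof}

For one player's regret we can find the exact constant. Let $\eta_{\rm pub}$ be the supremum of $R_1(\sigma)$ over all games with $(\epsilon,\gamma)$-DP public signals and all their public equilibria.

A single $2\times4$ game, the \emph{test game}, is the worst case. Player 1, the agent, works or shirks. Player 2, the principal, has payoff zero and chooses $(x,x')\in\{0,1\}^2$. The agent receives $x$ if he works and $x'$ if he shirks. The signal is his output $y$ together with a faint report of $(x,x')$. Any further players have one action and payoff zero.

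A \emph{contract} is a pair of functions $u,v$ from finite sequences of outputs to $[0,1]$. The principal implements it by choosing $x$ and $x'$ with means $u(y^t)$ and $v(y^t)$, where $y^t=(y_0,\dots,y_{t-1})$.

Let $\xi=1-\pi'(y)/\pi(y)$ with $y\sim\pi$. Thus $\xi$ takes the values $1$, $1-e^{-\epsilon}$ and $1-e^\epsilon$, and $\E\xi=\gamma$. By the contraction principle, there is a unique bounded function $J$ on $[0,\infty)$ with
\begin{equation}\label{eq:bellman}
J(x)=\sup_{0\le\lambda\le x}\big\{(1-\delta)\min(\lambda,1)+\delta\,\E J(x-\lambda\xi)\big\}.
\end{equation}

\begin{theorem}\label{thm:exact}
For all $\epsilon,\gamma,\delta$, we have $\eta_{\rm pub}=1-J(1)$, and a PPE of the test game attains this value. Moreover,
\[
\eta_{\rm pub}\ge\frac{\bar\eta}{1+\kappa+2\beta}\ge\bar\eta-2\bar\eta^2.
\]
\end{theorem}

\begin{proof}
\emph{Attainment.} Given a contract and a sequence $h$ of outputs, let $V(h)$ and $G(h)$ be the expected normalized discounted sums of $u$ and of $v-u$ from $h$ on, when the agent always works. Call the contract \emph{obedient} if, for every $h$,
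\begin{equation}\label{eq:ic}
(1-\delta)(v(h)-u(h))\le\delta\sum_y(\pi(y)-\pi'(y))\,V(hy).
\end{equation}
By the one-shot deviation principle, an obedient contract together with perpetual work is a PPE. It has $R_1\ge G(\emptyset)$.

Let $\mathcal E$ be the set of pairs $(V(\emptyset),G(\emptyset))$ of obedient contracts. The constraints are linear and closed in the product topology, so $\mathcal E$ is convex and compact. It contains $(0,0)$, and its points satisfy $V\ge0$ and $V+G\le1$. For real $x$, define
\[
H(x)=\max_{(V,G)\in\mathcal E}\,[G+(1-x)V].
\]
Then $H$ is convex and nonincreasing, and $0\le H(x)\le1$ for $x\ge0$.

An obedient contract consists of first-period values $u,v\in[0,1]$ and four obedient continuations, subject to \eqref{eq:ic} at $h=\emptyset$. This constraint is slack for $u=1$, $v=0$ and identical continuations, so Lagrange duality applies. With multiplier $\lambda\ge0$, the Lagrangian is
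\begin{equation}\label{eq:lagr}
(1-\delta)\big[(1-\lambda)v+(\lambda-x)u\big]+\delta\,\E_{y\sim\pi}\big[G_y+(1-x+\lambda\xi)V_y\big]-\delta\lambda\gamma V_\bot .
\end{equation}
Maximizing term by term, with $V_\bot=0$, gives
\[
H(x)=\min_{\lambda\ge0}\big\{(1-\delta)[(1-\lambda)_++(\lambda-x)_+]+\delta\,\E H(x-\lambda\xi)\big\}.
\]
The function $\lambda\mapsto\E H(x-\lambda\xi)$ is convex. For $\lambda\ge0$ it is at least $H(x-\lambda\gamma)\ge H(x)$, so it is nondecreasing there. The term in square brackets is nondecreasing for $\lambda\ge x$. Hence, for $x\ge0$, we may restrict to $\lambda\le x$, and $1-H$ solves \eqref{eq:bellman}. So $J=1-H$, and some obedient contract has $G(\emptyset)=H(1)=1-J(1)$.

\emph{Upper bound.} Take a public equilibrium of any game. For an on-path public history $h$, now let $V(h)$ and $G(h)$ be player 1's continuation payoff and expected discounted regret. Let $M\le1$ be the supremum of
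\[
G(h)+(1-x)V(h)-H(x)
\]
over on-path $h$ and $x\ge0$.

Fix $h$. Let $\alpha=\sigma(h)$, let $b$ be a best response to $\alpha_{-1}$, and put $u=u_1(\alpha)$ and $v=u_1(b,\alpha_{-1})$. The DP inequalities are preserved by mixing, so Lemma \ref{lem:kov} applies to $P_\alpha$ and $P_{(b,\alpha_{-1})}$. Let $V_y$ and $G_y$ be the $K_y$-averages of the continuation values. When $\pi(y)>0$, these involve only on-path histories.

Deviating to $b$ at $h$ is unprofitable, so \eqref{eq:ic} holds with $V_y$ in place of $V(hy)$. Therefore $G(h)+(1-x)V(h)$ is at most \eqref{eq:lagr} for every $\lambda\in[0,x]$, and hence at most
\[
(1-\delta)(1-\lambda)_++\delta\,\E H(x-\lambda\xi)+\delta M .
\]
Minimizing over $\lambda$ gives $M\le\delta M$, so $M\le0$. Taking $x=1$ at the empty history yields $R_1\le H(1)$.

\emph{The explicit bound.} Put $L=\kappa+2\beta$. In terms of the agent's score, set
\[
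v=\frac{f+L}{1+L},\qquad u=v-\frac{g}{1+L}.
\]
By Lemma \ref{lem:majority}, these lie in $[0,1]$, the agent is indifferent among all policies after every history, and $G(\emptyset)=\bar\eta/(1+L)$. Finally,
\[
(1+L)(1-2\bar\eta)=\frac{1-L^2}{1+\kappa}\le1.\qedhere
\]
\end{proof}

When the players are patient, \eqref{eq:bellman} can be solved in closed form over the whole range in which the limiting constant is at most $1/2$. The proof is in the appendix.

\begin{corollary}\label{cor:limit}
Let $\gamma=0$, $\delta\to1$ and $\epsilon/\sqrt{1-\delta}\to\theta\in(0,3/\sqrt2]$. Then
\[
\eta_{\rm pub}\to\frac{2\theta}{\theta+\sqrt{\theta^2+8}+\sqrt8}.
\]
\end{corollary}

\begin{remark}\label{rem:history}
At a single history the exact constant is $r=\min\{1,\frac{\delta}{1-\delta}(\gamma+(1-\gamma)\rho)\}$. Lemma \ref{lem:regret}(a) is the upper bound. To attain it, start with $u=0$ and $v=r$. Afterwards pay $u=v=1$ forever if $y_0\in\{\top,+\}$, and $u=v=0$ otherwise. So averaging over histories is necessary for any improvement in order over PRU.
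\end{remark}

\subsubsection{Equilibria in Private Strategies}

The second theorem of PRU asserts that, in a sequential equilibrium with full-support public signals, the players' action distributions given the public history form a $\frac{\delta}{1-\delta}(\epsilon+\gamma)$-approximate Nash equilibrium. Its proof treats private histories as independent given the public history. They need not be, and the assertion fails.

\begin{remark}
Let players 1 and 2 have payoff zero and choose signs $x_1,x_2$. Player 3 either guesses $x_1x_2$, receiving $1$ if right and $0$ if wrong, or takes a safe payoff of $3/4$. The public signal is a sign with mean $\rho x_1x_2$. It is $(\epsilon,0)$-DP, has full support, and makes payoffs observable.

Players 1 and 2 each toss a fair coin once and repeat the outcome forever, and player 3 best responds myopically. This is a sequential equilibrium. After a long run of $+$ signals, player 3 guesses $+$. Yet $x_1$ and $x_2$ each remain uniform given the public history. The profile of conditional marginals therefore has gap $1/4$, however small $\epsilon$ is.
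\end{remark}

The public signals thus act as a correlating device. A correct theorem must account for how much they reveal about all the players' past randomizations together, and this grows with $n$. Put
\[
\Xi=\frac{n\gamma}{1-\delta}+\epsilon\sqrt{\frac{n}{1-\delta}}.
\]

\begin{theorem}\label{thm:strategies}
Let $\epsilon\le1$. Every Nash equilibrium $\sigma$ of an $n$-player game with $(\epsilon,\gamma)$-DP public signals satisfies
\[
\dist(\sigma)\le13\,\delta\min\{1,\Xi\}.
\]
There is an absolute constant $c_1>0$ such that, for all $n,\epsilon\le1,\gamma,\delta$, some such game has a Nash equilibrium with $\dist(\sigma)\ge c_1\delta\min\{1,\Xi\}$.
\end{theorem}

The proof is in the appendix. For $n\ge6$, the equilibria in the lower bound have no regret at all, so their entire distance from Nash play comes from correlation.

\begin{remark}\label{rem:large}
Every Nash equilibrium has $\dist(\sigma)\le3\delta$. Indeed, play in period $0$ is a mixed profile, its gap is at most $\min\{1,\delta/(1-\delta)\}\le2\delta$, and later periods have total weight $\delta$. At $\epsilon=1$, the lower bound of Theorem \ref{thm:ppe} is at least $c_0\delta$. So for $\epsilon\ge1$ the worst case in both Theorem \ref{thm:ppe} and Theorem \ref{thm:strategies} has order $\delta$.
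\end{remark}

\subsection{Private Monitoring}

Private signals can carry the recommendations of a correlated equilibrium, so here we can only hope to bound regret. Lemma \ref{lem:regret}(c) already extends the bound $\eta_n$ to this setting. We now find the exact constant for one player. Let $\eta_{\rm all}$ be the supremum of $R_1(\sigma)$ over all games with $(\epsilon,\gamma)$-DP monitoring and all their Nash equilibria.

The worst case is again the test game, but with the output hidden from the agent. He can then do little more than choose in advance a set $D\subseteq\{0,1,\dots\}$ of periods in which to shirk. Let $\E_D$ denote expectation when the $y_t$ are independent, with law $\pi'$ for $t\in D$ and law $\pi$ otherwise. Under a contract $(u,v)$, his payoff is
\[
\Pi(D)=\sum_{t\in D}w_t\E_Dv(y^t)+\sum_{t\notin D}w_t\E_Du(y^t).
\]

\begin{theorem}\label{thm:private}
For all $\epsilon,\gamma,\delta$, the constant $\eta_{\rm all}$ is the value of the linear program
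\begin{equation}\label{eq:lp}
\sup_{(u,v)}\ \sum_tw_t\E_\emptyset[v(y^t)-u(y^t)]\qquad\text{subject to }\ \Pi(D)\le\Pi(\emptyset)\ \text{ for all }D.
\end{equation}
Furthermore,
\[
\bar\eta-2\bar\eta^2\le\eta_{\rm pub}\le\eta_{\rm all}\le\bar\eta .
\]
If $\epsilon=0$, then $\eta_{\rm pub}=\eta_{\rm all}=\bar\eta=\delta\gamma/(1-\delta+\delta\gamma)$.
\end{theorem}

\begin{proof}
\emph{From equilibria to contracts.} Fix a Nash equilibrium $\sigma$. Let $b(h_1^t,a_1^t)$ attain $r_1^t$ on path, and define it arbitrarily off path. For each pair $(a,b)$, fix distributions $K^{a,b}_y$ given by Lemma \ref{lem:kov} for $P_a$ and $P_{(b,a_{-1})}$.

Given a sequence $y_0,y_1,\dots$, run the following process. In period $t$, draw $a^t$ from $\sigma$ at the recorded histories and put $b^t=b(h_1^t,a_1^t)$. Draw the signal vector from $K^{a^t,b^t}_{y_t}$, and record $a^t$ and the signals. Taking expectations over this process, define
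\[
u(y^t)=\E\,u_1(a^t),\qquad v(y^t)=\E\,u_1(b^t,a^t_{-1}).
\]
These depend only on $y^t$, so they form a contract.

Under $\E_D$, the process has the law of play under the following strategy of player 1. He always draws and records $a_1^t$ as $\sigma_1$ prescribes, but he actually plays $b^t$ when $t\in D$. The payoff of this strategy is $\Pi(D)$. So the contract is feasible in \eqref{eq:lp}, and its objective value is $R_1(\sigma)$.

\emph{From contracts to equilibria.} Let $(u,v)$ be feasible with value $R$, and fix $\tau\in(0,1)$. The contract
\[
(\tilde u,\tilde v)=((1-\tau)u+\tau,\ (1-\tau)v)
\]
has payoffs $\tilde\Pi$ satisfying $\tilde\Pi(D)\le\tilde\Pi(\emptyset)-\tau\sum_{t\in D}w_t$.

In the test game, let the principal see $y$ and let the agent see only the $\zeta$-faint report. Let the principal implement $(\tilde u,\tilde v)$, and let the agent play a best response, which exists by compactness. This is a Nash equilibrium.

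Run the same strategies with $\zeta=0$. Play through period $t$ can be coupled to agree with the original except with probability $t\zeta$. With $\zeta=0$ the reports are pure noise, so the agent shirks in an independent random set $D$ of periods. Always working earns $\tilde\Pi(\emptyset)$ for every $\zeta$. Hence
\[
\tilde\Pi(\emptyset)\le\E\,\tilde\Pi(D)+\frac{\zeta\delta}{1-\delta},
\qquad\text{and so}\qquad
\tau\,\E\sum_{t\in D}w_t\le\frac{\zeta\delta}{1-\delta}.
\]
As $\zeta\to0$, the probability that he shirks by any fixed date therefore vanishes. His regret is at least his gain from shirking, so dominated convergence gives $\liminf R_1\ge(1-\tau)R-\tau$. Now let $\tau\to0$.

\emph{The closed form.} Take $D=\mathbb N$, the set of all periods, in \eqref{eq:lp}. By Lemma \ref{lem:majority}(a), the objective is at most
\[
\sum_tw_t\big[\E_\emptyset v(y^t)-\E_{\mathbb N}v(y^t)\big]\le\sum_tw_t\|\pi^{\otimes t}-\pi'^{\otimes t}\|=\bar\eta .
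\]
The lower bound is Theorem \ref{thm:exact}. If $\epsilon=0$, then $\xi\in\{0,1\}$, so \eqref{eq:bellman} restricts to an equation on $[0,1]$. Its solution is $J(x)=x/(1+\kappa)$, with $\lambda=x$ optimal. Thus $\eta_{\rm pub}=\kappa/(1+\kappa)=\bar\eta$.
\end{proof}

Lowering the privacy parameters until $\bar\eta\le1/4$ shows that $\eta_{\rm pub}\ge\frac12\min\{\bar\eta,1/4\}$. So $\bar\eta$ always has the right order, and it has the right leading constant whenever it is small.

\begin{remark}\label{rem:notexact}
One might hope that $\eta_{\rm all}=\bar\eta$ always. This is false. Fix $\epsilon>0$ and $\gamma=0$, and let $\delta\to1$. Then $1-\bar\eta=O(1-\delta)$. Summing the constraints for singleton sets $D$ shows that any feasible value $R\ge0$ satisfies
\[
R\le\sum_tw_t\E_\emptyset\Big[u(y^t)\sum_{j<t}\xi(y_j)\Big].
\]
The inner sum has fourth moment $O(t^2)$, and $\sum_tw_t\E_\emptyset u(y^t)\le1-R$. H\"older's inequality gives $R=O((1-R)^{3/4}(1-\delta)^{-1/2})$. Thus $1-\eta_{\rm all}=\Omega((1-\delta)^{2/3})$. See \cite{SWrate} for sharper results on this patient limit.
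\end{remark}

\section{Examples}

\subsection{Large Anonymous Games}

Suppose that the number of players choosing each action is announced with independent integer noise, taking the value $k$ with probability proportional to $e^{-|k|/(\varsigma n)}$ for a fixed $\varsigma>0$. The announced \emph{shares} then carry noise of constant size. One player changes two counts by one, so the signal is DP with $\epsilon=2/(\varsigma n)$ and $\gamma=0$.

By Theorem \ref{thm:private}, each player's average regret is $O(1/(n\sqrt{1-\delta}))$. By Theorem \ref{thm:strategies}, every Nash equilibrium has
\[
\dist(\sigma)=O\big(1/\sqrt{n(1-\delta)}\big).
\]
So when $n(1-\delta)\to\infty$, average play collapses to mixtures of Nash equilibria even if strategies are private. For this application, the collapse that PRU intended does hold on average.

\subsection{Frequent Actions}

Let periods have length $\Delta$, with $\delta=e^{-r\Delta}$, $\epsilon=\varsigma\sqrt\Delta$ and $\gamma=0$, as in a binary approximation to Brownian signals. As $\Delta\to0$, the bound of PRU diverges, while $\eta_n\to\varsigma\sqrt{n/r}$. For a fixed number of players, Theorem \ref{thm:ppe} therefore survives the passage to continuous time. Corollary \ref{cor:limit}, with $\theta=\varsigma/\sqrt r$, gives the exact limiting regret in public equilibria. At $\theta=1$ it is about $0.293$. There $\bar\eta\to1/3$, and the worst case of the bound of \cite{SW} tends to $1/2$.

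\section{Conclusions and Open Questions}

Differential privacy limits what repetition can achieve in three ways, and each has its own threshold. Individual regret is controlled by a bound that does not depend on the number of players. Nash play in public equilibria requires more noise, because the players can take turns at forgoing gains. Nash play in all equilibria requires more still, because public signals can correlate private histories.

Several questions remain. Theorems \ref{thm:ppe} and \ref{thm:strategies} are sharp only up to absolute constants, and we do not know the best ones. We have no closed form for the program \eqref{eq:lp} when $\epsilon>0$, and Remark \ref{rem:notexact} rules out the natural candidate. Finally, our lower bounds range over all games allowed by PRU, including games in which one player strongly affects another's payoff. It would be useful to know the thresholds for Nash play within anonymous games, where they may be more permissive.

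\appendix
\section*{APPENDIX}

Fix a strategy profile under public monitoring. Generate all of player $i$'s randomizations from a seed $\omega_i$, with the seeds independent across players. By induction on $t$, his action is a function $a_i(\omega_i,h^t)$ of his seed and the public history.

\begin{lemma}\label{lem:indep}
Under $(\epsilon,\gamma)$-DP public monitoring,
\[
\|\Law(\omega,h^t)-\Law(\omega)\otimes\Law(h^t)\|\le4nt\gamma+2\chi\sqrt{nt}.
\]
\end{lemma}

\begin{proof}
We may assume that $nt\chi^2\le1$. For $i=0,\dots,n$, put $M_i(h)=\Pr(h^t=h\mid\omega_1,\dots,\omega_i)$. For each $h$ this is a martingale in $i$. The distance to be bounded equals $\sum_h\E(M_0(h)-M_n(h))_+$.

\emph{Splitting the increments.} Compare the seed profiles $(\omega_i',\omega_{-i})$ and $\omega$. After any public history, they prescribe profiles that differ only in coordinate $i$. Apply Lemma \ref{lem:kov} in each period. This gives one kernel from $Y^t$ to public histories that carries $\pi^{\otimes t}$ and $\pi'^{\otimes t}$ to the two laws of $h^t$. Average it over an independent copy $\omega_i'$ of $\omega_i$, and over $\omega_{i+1},\dots,\omega_n$. We obtain a kernel $L$, depending on $\omega_1,\dots,\omega_i$, with
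\[
M_{i-1}=\sum_{y\in Y^t}\pi^{\otimes t}(y)L_y,\qquad M_i=\sum_{y\in Y^t}\pi'^{\otimes t}(y)L_y .
\]
Write $M_i-M_{i-1}=e_i+e_i'$, where $e_i'$ collects the terms with $y\in\{+,-\}^t$. Then $\sum_h|e_i(h)|\le2t\gamma$. By Cauchy--Schwarz, with the convention $0/0=0$,
\[
\sum_h\frac{e_i'(h)^2}{M_{i-1}(h)}\le\sum_{y\in\{+,-\}^t}\frac{(\pi'^{\otimes t}(y)-\pi^{\otimes t}(y))^2}{\pi^{\otimes t}(y)}=(1-\gamma)^t\big((1+\chi^2)^t-1\big)\le2t\chi^2.
\]
Now subtract from $e_i$ and $e_i'$ their conditional means given $\omega_1,\dots,\omega_{i-1}$. These means sum to zero. We may therefore take both sequences to be martingale differences, with
\begin{equation}\label{eq:split}
\sum_h\E|e_i(h)|\le4t\gamma,\qquad\sum_h\E\frac{e_i'(h)^2}{M_{i-1}(h)}\le2t\chi^2.
\end{equation}

\emph{Stopping.} Fix $h$ and drop it from the notation. Let $T$ be the first $i$ with $M_i>2M_0$, or $n$ if there is none. Then $(M_0-M_n)_+\le|M_T-M_0|$, and $M_{i-1}\le2M_0$ whenever $i\le T$. Martingale differences are orthogonal, so
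\[
\E(M_0-M_n)_+\le\sum_i\E|e_i|+\Big(2M_0\sum_i\E\frac{e_i'^2}{M_{i-1}}\Big)^{1/2}.
\]
Sum over $h$. Cauchy--Schwarz, the identity $\sum_hM_0(h)=1$ and \eqref{eq:split} complete the proof.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{thm:strategies}}]
\emph{Upper bound.} Let $\alpha(h)$ be the law of $(a_i(\omega_i,h))_i$ when the seeds are drawn from their prior. This is a product distribution. Put
\[
D_t=\|\Law(a^t\mid h^t)-\alpha(h^t)\|.
\]
Applying a function cannot increase total variation, so Lemma \ref{lem:indep} gives $\E D_t\le4nt\gamma+4\epsilon\sqrt{nt}$. We have $\sum_tw_tt=\delta/(1-\delta)$. Jensen's inequality on $\{t\ge1\}$ gives $\sum_tw_t\sqrt t\le\delta/\sqrt{1-\delta}$. Hence $\sum_tw_t\E D_t\le4\delta\Xi$.

Deviation gains lie in $[-1,1]$, and every player knows $h^t$. So
\[
\gap(\alpha(h^t))\le\E[\max_ir_i^t\mid h^t]+2D_t.
\]
Take $\nu=\sum_tw_t\Law(\alpha(h^t))$. By Lemma \ref{lem:regret}(c) and $1-\delta^n\le n(1-\delta)$,
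\[
\dist(\sigma)\le\eta_n+12\delta\Xi\le13\delta\Xi .
\]
Combine this with the bound $3\delta$ of Remark \ref{rem:large}.

\emph{The game for the lower bound.} If $n\le5$, then $\eta_n\ge\delta\Xi/5$ and Theorem \ref{thm:ppe} suffices. So let $n\ge6$. Put $m=\lfloor(n-2)/2\rfloor$, so that $m\ge2$ and $m\ge n/4$, and put $\varphi=1/\sqrt m$.

There are $2m$ \emph{coins}, arranged in $m$ pairs. Each coin is a player with payoff zero who chooses a sign $x_\ell$. Let $z_j$ be the product of the signs in pair $j$, let $Z=\sum_jz_j$, and define
\[
F^*(z)=\tfrac12\big(\cos(\varphi Z)-\cos^m\varphi\big)\in[-1,1].
\]
A \emph{referee} chooses a function $F\in\{0,F^*,\pm z_1,\dots,\pm z_m\}$ and receives $(1+F(z))/2$. A \emph{guesser} chooses a coin $\ell$ and a sign $e$, and receives $(1+ex_\ell)/2$. Any remaining player is passive. Consider the statistic
\[
\Phi=F(z)-ex_\ell\in[-2,2].
\]

Under a mixed profile $\alpha$, let $\vartheta=\max_\ell|\E x_\ell|$. The guesser's incentives give $\E[ex_\ell]\ge\vartheta-2\gap(\alpha)$. The $z_j$ are independent with $|\E z_j|\le\vartheta$, so
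\[
\E\cos(\varphi Z)\le\prod_j\big|\E\exp(\mathrm{i}\varphi z_j)\big|\le(\cos^2\varphi+\vartheta^2\sin^2\varphi)^{m/2}\le\cos^m\varphi+\vartheta^2 .
\]
The last step uses convexity in $\vartheta^2\in[0,1]$. Thus every choice of the referee has $\E F\le\vartheta$, and $\E_\alpha\Phi\le2\gap(\alpha)$. It follows that, for every $\sigma$,
\begin{equation}\label{eq:test}
\E_{\mu^\sigma}\Phi\le4\dist(\sigma).
\end{equation}

\emph{The equilibrium.} The public signal has a main component, specified below, whose law depends only on $z$. It also contains an independent $\zeta$-faint report of $x$. Each coin draws a uniform sign once and repeats it forever. The referee and the guesser do not affect the signal, and they best respond myopically. This is a Nash equilibrium with zero regret.

Each $x_\ell$ is independent of $z$, so the discounted average of $\E[ex_\ell]$ tends to zero with $\zeta$. By \eqref{eq:test}, it now suffices to bound the discounted average of $\E F$ from below. The referee does at least as well as under any rule that uses only the main component. We choose that component according to which term of $\Xi$ is larger. In each case it uses half of the relevant privacy parameter, and the faint report uses the other half.

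\emph{The $\gamma$ term.} In each period, disclose each $z_j$ independently with probability $\gamma/2$. This is $(0,\gamma/2)$-DP. Some disclosure occurs in a given period with probability
\[
q=1-(1-\gamma/2)^m\ge\tfrac12\min\{1,m\gamma/2\}.
\]
The referee can choose $F=0$ until the first disclosure, and secure $F=1$ afterwards. His discounted average is then
\[
\frac{\delta q}{1-\delta+\delta q}\ge\frac\delta2\min\Big\{1,\frac q{1-\delta}\Big\}.
\]
This is at least an absolute constant times $\delta\min\{1,n\gamma/(1-\delta)\}$.

\emph{The $\epsilon$ term.} In each period, announce a sign with mean $\lambda F^*(z)$, where $\lambda=\min\{1/2,\epsilon\sqrt m/4\}$. One coin changes $F^*$ by at most $\varphi$. So it changes each probability by at most $\epsilon/8$, while each probability is at least $1/4$. The announcement is therefore $(\epsilon/2,0)$-DP.

Let $S_t$ be the sum of the announcements before period $t$. The referee can choose $F^*$ with probability $(1+\sgn S_t)/2$, and $0$ otherwise. Given $z$, the sum $S_t$ is a random walk whose steps have mean $\lambda F^*$. Also $\E F^*=0$. By \eqref{eq:walk} with $d=\delta$, his discounted average is
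\[
\frac12\,\E\frac{\delta\lambda F^{*2}}{\sqrt{1-\delta^2(1-\lambda^2F^{*2})}}\ge\frac{\delta\lambda\,\E F^{*2}}{2\sqrt{2(1-\delta)+\lambda^2}}\ge\frac{\E F^{*2}}{2\sqrt3}\,\delta\min\Big\{1,\frac\lambda{\sqrt{1-\delta}}\Big\}.
\]
Now $\E F^{*2}=\frac14\Var\cos(Z/\sqrt m)$ is positive for every $m\ge2$. By the central limit theorem it tends to $(1-e^{-1})^2/8$. It is therefore bounded below by an absolute constant. So the last display is at least an absolute constant times $\delta\min\{1,\epsilon\sqrt{n/(1-\delta)}\}$.

Taking $\zeta$ small completes the proof.
\end{proof}

\begin{proof}[\textsc{Proof of Corollary \ref{cor:limit}}]
Let $\ell=\sqrt2/\theta$, let $p>1$ solve $p(p-1)=\ell^2$, and put $\eta=1/(p+\ell)$. Then $\eta$ is the claimed limit, and $\theta\le3/\sqrt2$ means that $\eta\le1/2$. Define
\[
I(x)=\begin{cases}x-\eta x^p,&0\le x\le1,\\ 1-\eta e^{-\ell(x-1)},&x\ge1.\end{cases}
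\]
This function is bounded, concave and twice continuously differentiable on $(0,\infty)$. We have $\theta^2\min(x,1)|I''(x)|\le2\eta\le1$, so the maximum below is attained at the right endpoint. Direct substitution then gives
\begin{equation}\label{eq:hjb}
I(x)=\max_{0\le\lambda\le\min(x,1)}\big\{\lambda+\tfrac12\theta^2\lambda^2I''(x)\big\}.
\end{equation}

Let $\mathcal T$ be the operator on the right side of \eqref{eq:bellman}. Since $I$ is concave and $\E\xi=0$, values $\lambda>1$ can be ignored in $\mathcal TI$. We have $\E\xi^2=\chi^2$ and $|\xi|=O(\epsilon)$, and $\min(x,1)^3|I'''(x)|$ is bounded for $x\ne1$. So, uniformly over $x>0$ and $0\le\lambda\le\min(x,1)$,
\[
\E I(x-\lambda\xi)=I(x)+\tfrac12\chi^2\lambda^2I''(x)+O(\epsilon^3).
\]
Also $\mathcal TI(0)=I(0)=0$. Since $\chi^2/(1-\delta)\to\theta^2$, equation \eqref{eq:hjb} gives $\sup_x|\mathcal TI(x)-I(x)|=o(1-\delta)$. The operator $\mathcal T$ is a contraction with modulus $\delta$, so $\sup_x|J(x)-I(x)|\to0$. Hence $\eta_{\rm pub}=1-J(1)\to\eta$.
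\end{proof}

\end{document}
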